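\documentclass[10pt,aps,pre,onecolumn,amsmath,amssymb]{revtex4-2}
\usepackage[utf8]{inputenc}
\usepackage{braket}
\newcommand{\T}{\mathcal{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\K}{\mathcal{K}_\epsilon}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Liouvillian Exceptional Points of Nearly Maximal Order\\ in Quantum Brickwork Circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Liouvillian exceptional points (LEPs) of constant-depth brickwork circuits on $N$ qubits can reach the largest possible order, $4^N-1$, up to a polynomial factor.
An explicit two-layer circuit of two-qubit channels has a manifold of LEPs of order $m\ge 4^{N-1}/N^2$, off which the eigenvalues split as the $m$th root of one local gate parameter.
Order at least $4^{N-5}/N^4$ is obtained when the only dissipation is amplitude damping of a single boundary qubit, for every partial damping strength.
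A simpler circuit, with one fixed boundary channel, is solved completely and has LEPs of order $3^{N-2}$ at its slowest decay rate.
\end{abstract}
\maketitle

\section{Introduction}
The superoperator of an open quantum system need not be diagonalizable. A point where it has a Jordan block of size $m\ge2$ is a \emph{Liouvillian exceptional point} (LEP) of order $m$~\cite{Minganti,Chen}. The order controls both signatures of such a point: a perturbation $\delta$ can split the eigenvalues by $\delta^{1/m}$, and the decay of observables acquires polynomial prefactors of degree up to $m-1$~\cite{Hodaei,Brandao}. Popkov and Salerno~\cite{PS} found LEPs in completely positive trace-preserving (CPTP) brickwork circuits. They solved a two-qubit model, made of an XXZ gate and amplitude damping, and obtained a surface of LEPs with square-root splitting and linear prefactors. Third-order points of single-qubit channels were found in Ref.~\cite{Wong}.

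Here we ask how large the order can be in a local circuit on $N$ qubits. The many-body results known to us are polynomial in $N$. For quadratic Lindbladians of $N$ fermionic modes, Prosen's formula~\cite{Prosen,Kitahama} gives $m\le N^2+1$. Recent models realize order $N+1$ in a partially postselected Liouvillian~\cite{XuYi} and order $\lfloor N^2/4\rfloor+1$ in a non-Hermitian Kitaev chain~\cite{GSZ}. The general upper bound is far larger. Every channel has the eigenvalue $1$, which is never defective, so $m\le4^N-1$. A generic degeneracy of that order imposes exponentially many conditions, while a circuit of constant depth has only $O(N)$ parameters.

In this paper we construct three circuits, A, B and C, with the following properties.
\begin{itemize}
\item[(A)] For every $N\ge3$, a two-layer brickwork of SWAP gates and one fixed two-qubit channel has a unique steady state, a gap independent of $N$, and LEPs of order exactly $3^{N-2}$ at its slowest decaying eigenvalues.
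\item[(B)] For every $N\ge6$, a two-layer brickwork of two-qubit channels, at most $1+\log_2N$ of which are non-unitary, has LEPs of order at least $4^{N-1}/N^2$ at nonzero eigenvalues.
\item[(C)] For every $N\ge12$ there is a unitary brickwork circuit $U$, of depth bounded independently of $N$, with the following property. If $\K$ is the damping of qubit 1 used in Ref.~\cite{PS}, then for every $0<\epsilon<1$ the map $\rho\mapsto U\K[\rho]U^\dagger$ has an LEP of order at least $4^{N-5}/N^4$ at the eigenvalue $\sqrt\epsilon$.
\end{itemize}
Thus B and C attain the optimal exponential growth rate.

The mechanism is a counter that runs through a basis of \emph{operators}, of which there are four per qubit. Several ingredients are borrowed. One-way hopping with equal rates is a standard source of Jordan blocks~\cite{Rakovszky}, a special case of Rothblum's index theorem for nonnegative matrices~\cite{Rothblum}. Counters built from local rules are common in Hamiltonian complexity~\cite{GI}, and our SWAP bulk is a delay line like those in models of coherent feedback~\cite{PZ}. Other sources are credited where they are used.

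\section{Model Equations}
In circuits A and B, one time step on an open chain is
\begin{equation}
\rho_{t+1}=\T\rho_t,\qquad \T=(\Phi_{23}\Phi_{45}\cdots)(\Phi_{12}\Phi_{34}\cdots),
\label{brick}
\end{equation}
where $\Phi_{j,j+1}$ is a channel on qubits $j,j+1$. For $N=2$ this class contains the model of Ref.~\cite{PS}. We regard the operators
\begin{equation}
P_0=\sigma^x,\qquad P_1=\sigma^y,\qquad P_2=\sigma^z,\qquad P_3=I
\end{equation}
as four \emph{letters} and write $(a,b)$ for $P_a\otimes P_b$. A \emph{rule} is a real matrix $g$ on the 15 pairs $\alpha\ne(3,3)$. We specify it by arrows, and unlisted pairs are sent to zero. The corresponding gate is
\begin{equation}
\Phi[\rho]=\frac14\Big(I\tr\rho+\eta\sum_{\alpha,\beta}g_{\beta\alpha}\,P_\beta\tr(P_\alpha\rho)\Big).
\label{gate}
\end{equation}
It preserves the trace, fixes $(3,3)$ and acts as $\eta g$ on the other pairs. Its Choi matrix is $\frac14(I+\eta\sum g_{\beta\alpha}P_\alpha^T\otimes P_\beta)$, so by Choi's criterion~\cite{Choi} it is CPTP whenever $\eta\sum|g_{\beta\alpha}|\le1$. All rules below have $\sum|g_{\beta\alpha}|\le15$, and we take $0<\eta\le1/15$.

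The circuits are assembled from three parts.

The \emph{belt} consists of $n$ consecutive qubits with a SWAP gate on each internal bond. The product of these gates, in any order, is an $n$-cycle. During a \emph{revolution} of $n$ steps each belt letter therefore visits the first belt site once and returns to its place. We number the letters $0,\dots,n-1$ in the order of their visits.

The \emph{head} is the qubit next to the first belt site. Its letter $h\in\{0,1\}$ is a carry, which is added to a base-$b$ digit $d$ on that site by the \emph{adder} rule
\begin{equation}
(0,d)\to(0,d)\quad(d<b),\qquad (1,d)\to(0,d+1)\quad(d<b-1),\qquad (1,b-1)\to(1,0).
\label{adder}
\end{equation}
A new addition is started by the \emph{restart} map $R$ on the head,
\begin{equation}
RP_0=u,\qquad RP_1=\delta\,u,\qquad u=P_0+\kappa P_1,
\label{restart}
\end{equation}
with $0<\kappa\le1$ and $-1<\delta<1$.

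The \emph{clock} marks the end of a revolution. For $n\ge3$ it has $\ell=\lfloor\log_2(n+1)\rfloor$ four-letter sites, and is updated by permutations $\pi_j$ of the letter pairs on sites $j,j+1$. These are given in Appendix~\ref{app:clock}, where we prove the following. Under $\pi_{\ell-1}\cdots\pi_1$ the string $s_\ell=(0,\dots,0,3)$ returns to itself after exactly $n$ steps, and at all intermediate times site $\ell$ holds $1$ or $2$. Every $\pi_j$ fixes the pair $(3,3)$ and never meets it along this orbit.

\emph{Circuit A} has no clock. Qubit 1 is the head and the other $n=N-1$ qubits form the belt. The rule of $\Phi_{12}$ is the adder with $b=3$, together with $(h,3)\to(Rh,3)$ for $h=0,1$. The identity letter thus serves as an end marker.

\emph{Circuit B} consists of a clock, a head and a belt, from left to right, with one qubit per letter. The clock bonds carry the rules $\pi_j$. The clock--head bond carries
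\begin{equation}
(1,h)\to(1,h),\qquad (2,h)\to(2,h),\qquad (3,h)\to(3,Rh)\qquad(h=0,1),
\label{tick}
\end{equation}
and the head--belt bond carries the adder with $b=4$. There are $\ell+1$ non-unitary gates. We take the largest $n$ with $n+\ell+1\le N$ and leave any remaining qubit idle.

\emph{Circuit C} uses unitary gates and one application per step of the map $\K$ of Ref.~\cite{PS}. With $\ket0=\ket\uparrow$, its Kraus operators are
\begin{equation}
K_1=\sqrt{1-\epsilon^2}\ket0\!\bra1,\qquad K_2=\ket0\!\bra0+\epsilon\ket1\!\bra1 .
\label{kraus}
\end{equation}
All labels in this circuit refer to computational basis states. Besides the damped qubit, it has a flag bit $f$, a carry bit $h$, a two-qubit phase $\varphi\in\mathbb Z_4$, a clock with two qubits per site, and a belt of $n$ bits. We take the largest $n$ with $n+2\ell+5\le N$ and leave any remaining qubits idle.

Let $z$ be the bit on the first belt site and $s=(\varphi,f,h,z)$. Table~\ref{tab} assigns a jump $s\to J(s)$ to some of these states. We put $\chi(s)=1$ for them and $\chi(s)=0$ otherwise. By Appendix~\ref{app:kraus}, conjugating $\K$ with a permutation $W$ gives a channel that keeps the damped qubit in $\ket0$ and acts on the other bits as
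\begin{equation}
\ket s\!\bra{s'}\ \to\ \epsilon^{\chi(s)+\chi(s')}\ket s\!\bra{s'}+(1-\epsilon^2)\,\chi(s)\chi(s')\ket{J(s)}\!\bra{J(s')}.
\label{jump}
\end{equation}
One time step applies, in this order:
\begin{enumerate}
\item the unitary permutations $\pi_1,\dots,\pi_{\ell-1}$;
\item the channel (\ref{jump}), followed by the conditional flip of $z$ in Table~\ref{tab};
\item the increment $\varphi\to\varphi+1$, if clock site $\ell$ holds $3$;
\item the SWAP gates of the belt.
\end{enumerate}
Appendix~\ref{app:kraus} brings this step to the form stated in (C) without changing its Jordan blocks at nonzero eigenvalues.

\begin{table}[h]
\caption{Jumps and flips of circuit C. Neither changes $\varphi$ or $f$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccc}
$\varphi$ & $f$ & jump of $(h,z)$ & $z$ is then flipped\\ \hline
0 & $0,1$ & $(0,z)\to(1,z)$ & never\\
1 & 0 & $(1,0)\to(0,1)$ & if $h=1$\\
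1 & 1 & $(1,z)\to(0,z)$ & never\\
2 & 0 & $(1,z)\to(0,z)$ & never\\
2 & 1 & $(1,0)\to(0,1)$ & if $h=1$\\
3 & $0,1$ & none & if $h=1$
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Symmetry and block structure of the Liouvillian}
We first explain why a longer chain of XXZ gates alone could not give our result. Suppose that the Kraus operators of a time step are all upper triangular in one basis $\ket1,\dots,\ket D$, with $D=2^N$. Then $\T$ maps $\ket i\!\bra j$ to a multiple of itself plus terms with smaller $i+j$. If the polynomial $q$ has a simple root at each eigenvalue of $\T$, then $q(\T)$ strictly lowers $i+j$. Hence $q(\T)^{2D-1}=0$ and
\begin{equation}
m\le2^{N+1}-1 .
\label{ceiling}
\end{equation}
This covers LEPs of purely non-Hermitian Hamiltonian evolution, for which the doubling of the order is known~\cite{Wiersig}. It also covers every magnetization-conserving circuit with the damping (\ref{kraus}). There the jumps change the magnetization in one direction only, as exploited in Ref.~\cite{Buca}, and the no-jump operator can be triangularized within each sector. Circuits A, B and C exceed (\ref{ceiling}) by exponentially large factors.

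The structure we use instead is cyclic. In each circuit we find independent operator subspaces $\V_0,\dots,\V_{p-1}$ with
\begin{equation}
\T\V_k\subseteq\V_{k+1\bmod p},\qquad M\equiv\T^p\big|_{\V_0}.
\label{cyclic}
\end{equation}
Two facts, proved in Appendix~\ref{app:jordan}, then apply.
\begin{itemize}
\item[(i)] Reordering the gates within a time step does not change the Jordan blocks of $\T$ at nonzero eigenvalues.
\item[(ii)] For $\mu\ne0$, the Jordan blocks of $\T$ on $\bigoplus_k\V_k$ at $\mu$ have the same sizes as those of $M$ at $\mu^p$.
\end{itemize}
A Jordan chain in an invariant subspace is a Jordan chain of the full superoperator, so (ii) bounds the order from below.

In circuit A, consider the Pauli strings whose only marker is the last belt letter. Their other $N-2$ belt letters are the digits of a number $x=\sum_i d_i3^i$, with $0\le x<m=3^{N-2}$. In circuit B, consider the strings with the clock equal to $s_\ell$. All $n$ belt letters are digits of $x=\sum_id_i4^i$, with $0\le x<m=4^n$. In both cases we denote the string with head letter $h$ by $(h;x)$ and set
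\begin{equation}
u_x=(0;x)+\kappa\,(1;x),\qquad \V_0=\operatorname{span}\{u_x\},\qquad \V_k=\T^k\V_0,\qquad p=n .
\label{ux}
\end{equation}
For B we use (i) to apply the gates in the order $\pi_1,\dots,\pi_{\ell-1}$, adder, rule (\ref{tick}), SWAP gates. The $\V_k$ are independent because they differ in the position of the marker or in the clock string. The inclusion $\T^n\V_0\subseteq\V_0$ is verified in the next section.

In circuit C, we let $\V_0$ be spanned by the coherences
\begin{equation}
(h;x,y)=\ket{f=1,h,x}\!\bra{f=0,h,y},\qquad h\in\{0,1\},\quad 0\le x,y<2^n,
\label{coh}
\end{equation}
where $x$ and $y$ are the belt contents read as binary numbers. In both ket and bra the damped qubit is $0$, the clock is $s_\ell$, and $\varphi=0$. The conserved flag lets ket and bra follow different instructions, a device familiar from ancilla interferometry and Lindbladian algorithms~\cite{KL,Shang}. By Eq.~(\ref{jump}), ket and bra jump together or not at all, so they keep a common value of $h$. The clock and $\varphi$ run through $p=4n$ distinct values, and these label the subspaces $\V_k$.

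\section{Superoperator spectrum and the LEP manifold}
\emph{Circuits A and B.} During one revolution the head meets the digits in increasing order of significance. A carry turns the initial run of digits $b-1$ into zeros and is absorbed by the next digit, if there is one. Apart from factors of $\eta$, the adder therefore gives
\begin{equation}
(0;x)\to(0;x),\qquad (1;x)\to(0;x+1)\quad(x<m-1),\qquad (1;m-1)\to(1;0).
\label{sweep}
\end{equation}
The revolution ends with exactly one restart, triggered by the marker in A and by the clock in B. It sends $(0;x)$ to $u_x$ and $(1;x)$ to $\delta u_x$. No non-unitary gate meets the pair $(3,3)$, so each contributes one factor $\eta$ per step. Hence $\V_0$ is invariant under $\T^n$, and
\begin{equation}
M=\mu_0^n\,(1+\kappa S_\delta),\qquad S_\delta u_x=u_{x+1}\quad(x<m-1),\qquad S_\delta u_{m-1}=\delta\,u_0,
\label{M}
\end{equation}
with $\mu_0=\eta$ in A and $\mu_0=\eta^{\ell+1}$ in B.

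The characteristic polynomial of $S_\delta$ is $\zeta^m-\delta$. By (ii), $\T$ has the eigenvalues
\begin{equation}
\mu_{k,j}=\mu_0\,e^{2\pi ik/n}\Big(1+\kappa\,\delta^{1/m}e^{2\pi ij/m}\Big)^{1/n},\qquad 0\le k<n,\quad 0\le j<m .
\label{spectrum}
\end{equation}
At $\delta=0$ the matrix $M$ is a single Jordan block of size $m$. For each $k$, the $m$ branches (\ref{spectrum}) then coalesce together with their eigenvectors. In the parameter space $(\eta,\kappa,\delta)$ these LEPs fill the surface
\begin{equation}
\delta=0,\qquad 0<\eta\le\tfrac1{15},\qquad 0<\kappa\le1 .
\label{manifold}
\end{equation}

In circuit B, maximality of $n$ gives $n+2+\lfloor\log_2(n+2)\rfloor\ge N+1$. Since $n+2\le N$, this implies $n\ge N-1-\log_2N$, and
\begin{equation}
m=4^n\ge\frac{4^{N-1}}{N^2}.
\label{orderB}
\end{equation}
This proves (B). The defective eigenvalues are only polynomially small: $\mu_0\ge N^{-4}/15$ at $\eta=1/15$.

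For circuit A we can also treat the rest of the operator space. Strings with head letter $2$ are annihilated at once. Strings with head letter $3$ are annihilated within one revolution, except for the identity, which is stationary. For $h\in\{0,1\}$, the map $\T^n$ preserves the positions of all markers, and there are two cases.

With no marker, $\eta^{-n}\T^n$ has the form (\ref{sweep}). It is the identity on the subspace $h=0$ and is nilpotent on the quotient, so its nonzero eigenvalue is not defective.

With $\nu\ge1$ markers, the belt splits cyclically into segments of $n_1,\dots,n_\nu$ digits. By the theorem of Flanders quoted in Appendix~\ref{app:jordan}, we may start the revolution just after a marker. Each restart leaves the head equal to $u$, so the range of $\T^n$ lies in the subspace with this head operator. The derivation of (\ref{M}), applied to each segment, gives there
\begin{equation}
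\T^n=\eta^n\bigotimes_{i=1}^{\nu}\big(1+\kappa S^{(i)}_\delta\big),
\label{segments}
\end{equation}
where $S^{(i)}_\delta$ has dimension $3^{n_i}$, and equals the number $\delta$ if $n_i=0$. At $\delta=0$ the $S^{(i)}_0$ are commuting nilpotent matrices. The only eigenvalue of (\ref{segments}) is then $\eta^n$, and its Jordan blocks have size at most
\begin{equation}
1+\sum_i(3^{n_i}-1)\le\prod_i3^{n_i}=3^{n-\nu}\le3^{N-2}.
\end{equation}
In summary, on the surface (\ref{manifold}) the spectrum of circuit A consists of the simple eigenvalue $1$, the eigenvalue $0$, and the points $\eta e^{2\pi ik/(N-1)}$. The largest Jordan block at each of these points has size exactly $3^{N-2}$. This proves (A).

\emph{Circuit C.} The map $M=\T^{4n}$ consists of four revolutions, one for each value of $\varphi$. Put $\Lambda=\epsilon^{2n}$. By Eq.~(\ref{jump}) and Table~\ref{tab}, the revolution $\varphi=0$ fixes $(1;x,y)$ and gives
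\begin{equation}
(0;x,y)\to\Lambda\,(0;x,y)+(1-\Lambda)\,(1;x,y).
\end{equation}
The other three revolutions fix $(0;x,y)$. To follow $(1;x,y)$ through them, write $\bar x$ for the bitwise complement of $x$ and $Z(x)$ for its number of zero bits.

For $\varphi=1$, a jump can occur exactly when the bra bit being read is $0$. The jump sets that bit to $1$ and removes the carry. The lower bits of $y$ have by then been flipped, and the higher bits stay unchanged. The outcome is $(0;x,y')$ with $y'>y$, and a jump at the lowest zero bit gives $y'=y+1$. Without a jump, the outcome is $\epsilon^{n+Z(y)}(1;x,\bar y)$.

For $\varphi=2$, ket and bra exchange roles. A jump gives $(0;x',\bar y)$ with $x'>x$, and a jump at the lowest zero bit gives $x'=x+1$. Without a jump we obtain $(1;\bar x,\bar y)$ with a further factor $\epsilon^{n+Z(x)}$.

For $\varphi=3$, the operator $(1;\bar x,\bar y)$ is returned to $(1;x,y)$.

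Now combine ket and bra into one number $v=2^nx+y$, with $0\le v<m=4^n$. We have found
\begin{align}
M(1;v)&=\Lambda\,\epsilon^{Z(x)+Z(y)}\,(1;v)+\sum_{v'>v}A_{v'v}\,(0;v'),\nonumber\\
M(0;v)&=\Lambda\,(0;v)+(1-\Lambda)\,M(1;v),
\label{MC}
\end{align}
with $A_{v'v}\ge0$. Moreover, $A_{v+1,v}>0$ for every $v<m-1$. If $y<2^n-1$, this entry comes from the revolution $\varphi=1$. If $y=2^n-1$, it comes from $\varphi=2$, because then $\bar y=0$.

In the ordering $(0;0),(1;0),(0;1),(1;1),\dots$, the matrix $M$ is triangular with nonnegative entries, and all its eigenvalues lie in $(0,\Lambda]$. Let $a=(1-\Lambda)\min_vA_{v+1,v}>0$. In the expansion of $M^r$, keep only the paths that at each step either stay at $(0;v)$ or advance to $(0;v+1)$. This gives
\begin{equation}
(M^r)_{(0;m-1),(0;0)}\ \ge\ \binom r{m-1}a^{m-1}\Lambda^{r-m+1}.
\label{growthC}
\end{equation}
If the largest Jordan block of $M$ at $\Lambda$ has size $m'$, every entry of $M^r$ is $O(r^{m'-1}\Lambda^r)$ as $r\to\infty$. Hence $m'\ge m$. By (ii), $\T$ has a block of at least this size at every solution of $\mu^{4n}=\epsilon^{2n}$. Maximality of $n$ gives $n\ge N-5-2\log_2N$, so
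\begin{equation}
m'\ge4^n\ge\frac{4^{N-5}}{N^4}\qquad\text{at}\qquad \mu=\sqrt\epsilon\;e^{2\pi ik/4n},\quad 0\le k<4n .
\label{orderC}
\end{equation}
Together with Appendix~\ref{app:kraus}, this proves (C). The modulus $\sqrt\epsilon$ equals that of the coalescing eigenvalues $\mu_9,\mu_{10}$ in Ref.~\cite{PS}. Here, however, $\epsilon$ does not have to be matched to the gate parameters.

\section{Sensing properties on the LEP manifold}
The spectral response follows from Eq.~(\ref{spectrum}). As $\delta\to0$ at fixed $N$,
\begin{equation}
\big|\mu_{k,j}-\mu_0e^{2\pi ik/n}\big|\simeq\frac{\kappa\mu_0}{n}\,|\delta|^{1/m}.
\end{equation}
The parameter $\delta$ enters a single two-qubit gate, which remains CPTP. A local physical perturbation thus produces the full $m$th-root splitting, with $m=3^{N-2}$ in circuit A and $m\ge4^{N-1}/N^2$ in circuit B.

The time dependence can also be found exactly. Start circuit A in the product state with $\sigma^x_j=1$ on every qubit. Then $2^N\rho_0$ is the sum of all strings made of the letters $0$ and $3$. We measure the Pauli string $O_x=(0;x)$ after a whole number of revolutions. Marker positions are conserved, and a head letter $3$ never turns into $0$, so only the term $(0;0)$ of $2^N\rho_0$ contributes. The first revolution maps it to $\eta^nu_0$. After $r$ further revolutions, that is at time $t=n(r+1)$, Eq.~(\ref{M}) gives
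\begin{equation}
\langle O_x\rangle_t=\eta^t\sum_{j\ge0}\binom r{x+jm}\kappa^{x+jm}\,\delta^j .
\label{obs}
\end{equation}
In the brickwork (\ref{brick}) the last belt letter sits on qubit 3. Taking $\delta=0$ and $x=m-1$, we obtain
\begin{equation}
\eta^{-t}\,\big\langle\sigma^x_1\,\sigma^z_2\,\sigma^z_4\sigma^z_5\cdots\sigma^z_N\big\rangle_t=\kappa^{m-1}\binom r{m-1},\qquad m=3^{N-2}.
\label{poly}
\end{equation}
The rescaled signal, which grows linearly in Ref.~\cite{PS}, is here a polynomial of degree $2$, $8$ and $26$ for $N=3$, $4$ and $5$. Every lower degree is obtained by choosing a smaller $x$.

These spectral statements do not imply a metrological gain. The signal (\ref{poly}) first appears at $t=nm$ and is multiplied by $\eta^t$, so it is extremely small unless $N$ is small. Furthermore, each map $\rho\mapsto\frac14P_\beta\tr(P_\alpha\rho)$ has diamond norm at most $1$. Changing one gate at a time therefore gives, for circuits A and B,
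\begin{equation}
\big\|\T_\delta^{\,t}-\T_0^{\,t}\big\|_\diamond\le t\,\eta\,(1+\kappa)\,|\delta| .
\end{equation}
Detecting $\delta$ with fixed confidence needs a number of steps at least proportional to $1/|\delta|$, however large $m$ is. This agrees with the absence of a scaling advantage found for gapped Lindbladians in Ref.~\cite{GB}.

\section{Conclusion}
We have determined, up to a polynomial factor, the highest order of an LEP at a nonzero eigenvalue of a two-layer brickwork circuit. For $N\ge6$ qubits it lies between $4^{N-1}/N^2$ and $4^N-1$. The same exponential rate is reached by a constant-depth unitary circuit with one damped boundary qubit. These orders are nearly the square of the limit (\ref{ceiling}) for non-Hermitian Hamiltonian evolution and for magnetization-conserving circuits with loss. In circuit C the origin of the square is explicit: quantum jumps pass a carry from the bra to the ket, so that one counter runs through both indices of the density matrix.

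The circuits are engineered, and we have not optimized the constant depth of circuit C. That circuit also has several steady states, since its flag is conserved. We do not know whether the polynomial loss can be removed at constant depth, or whether comparable orders are compatible with large observable signals.

\appendix

\section{Jordan blocks of reordered and cyclic products}
\label{app:jordan}
We use the theorem of Flanders~\cite{Flanders}: for linear maps $X:E\to E'$ and $Y:E'\to E$ between finite-dimensional spaces, $XY$ and $YX$ have the same Jordan blocks at every nonzero eigenvalue.

Fact (i) is the Jordan-form version of the known spectral equivalence of staircase and brickwork circuits~\cite{BZ}. Let $G_1,\dots,G_L$ be maps such that $G_i$ and $G_j$ commute for $|i-j|\ge2$. A product containing each map once is determined by stating, for every $i$, which of $G_i$ and $G_{i+1}$ acts first. For a given $i$, commuting the factors brings the product to the form $XY$ or $YX$, where $X$ contains $G_1,\dots,G_i$ and $Y$ contains the rest. Exchanging $X$ and $Y$ reverses the order of $G_i,G_{i+1}$ and of no other consecutive pair. Any two orderings are connected by such exchanges, which proves (i).

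For (ii), restrict $\T$ to $\bigoplus_k\V_k$. The restrictions of $\T^p$ to the individual $\V_k$ are cyclic rearrangements of one product. By the theorem of Flanders, the blocks of $\T^p$ at $\mu^p$ are therefore $p$ copies of those of $M$. Next, conjugation by the map that multiplies $\V_k$ by $e^{2\pi ik/p}$ turns $\T$ into $e^{2\pi i/p}\T$. So $\T$ has the same block sizes at all $p$ roots of $\mu^p$. Finally, the $p$th power of a Jordan block with nonzero eigenvalue is similar to a Jordan block of the same size. The blocks of $\T^p$ at $\mu^p$ are thus also $p$ copies of those of $\T$ at $\mu$. Comparing the two descriptions proves (ii).

\section{Explicit form of the clock}
\label{app:clock}
Each clock site runs the sites to its left twice, in the spirit of recursive reversible computation~\cite{Bennett}. An optional pause adjusts the period to any given $n\ge3$. Define
\begin{equation}
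\tau_j=\Big\lfloor\frac{n+1}{2^{\ell-j}}\Big\rfloor-1,\qquad 2\le j\le\ell .
\end{equation}
Then $\tau_\ell=n$, $\tau_2\in\{3,4,5,6\}$, and $\tau_{j+1}=2\tau_j+c_j$ with $c_j\in\{1,2\}$.

Each $\pi_j$ is a single cycle and fixes all pairs not shown. The permutation $\pi_1$ cycles through the first $\tau_2$ entries of the list
\begin{equation}
(0,3),\ (0,1),\ (1,1),\ (2,1),\ (0,2),\ (1,2).
\end{equation}
For $j\ge2$, the permutation $\pi_j$ is
\begin{align}
&(0,3)\to(3,1)\to(3,2)\to(0,3) &&\text{if } c_j=1,\nonumber\\
&(0,3)\to(3,1)\to(0,1)\to(3,2)\to(0,3) &&\text{if } c_j=2 .
\end{align}

Let $C_j=\pi_{j-1}\cdots\pi_1$ act on the first $j$ sites, and let $s_j=(0,\dots,0,3)$ have length $j$. We prove by induction that $C_j^{\tau_j}s_j=s_j$, that site $j$ of $C_j^ts_j$ holds $1$ or $2$ for $0<t<\tau_j$, and that no gate meets $(3,3)$. For $j=2$ this is the definition of $\pi_1$.

Assume the claim for $j$ and iterate $C_{j+1}=\pi_jC_j$ on $s_{j+1}$. Note that $C_j$ fixes the all-zero string.
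\begin{enumerate}
\item In the first step $\pi_j$ meets $(0,3)$, and the string becomes $(s_j,1)$.
\item In the next $\tau_j-1$ steps $\pi_j$ meets $(1,1)$ or $(2,1)$ and does nothing.
\item In step $\tau_j+1$, $C_j$ restores $s_j$ and $\pi_j$ meets $(3,1)$. If $c_j=1$, the string becomes $(s_j,2)$. If $c_j=2$, it becomes $(0,\dots,0,1)$, and then $(s_j,2)$ one step later. In both cases it equals $(s_j,2)$ at time $\tau_j+c_j$.
\item In the next $\tau_j-1$ steps $\pi_j$ meets $(1,2)$ or $(2,2)$ and does nothing.
\item In step $2\tau_j+c_j=\tau_{j+1}$ it meets $(3,2)$, and the string returns to $s_{j+1}$.
\end{enumerate}
Site $j+1$ holds $1$ or $2$ at all intermediate times, and $\pi_j$ never meets $(3,3)$. The lower gates meet only $(0,0)$ and the pairs that occur along the orbit of $s_j$. This completes the induction.

\section{Kraus map and depth of circuit C}
\label{app:kraus}
The map $J$ in Table~\ref{tab} is injective and satisfies $\chi(J(s))=0$. Writing the damped qubit first, let $W$ exchange
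\begin{equation}
\ket{0,s}\leftrightarrow\ket{1,J(s)}\qquad\text{for all $s$ with }\chi(s)=1,
\end{equation}
and fix the other basis states. Then $W$ is unitary, $W^2=1$, and
\begin{equation}
WK_2W\ket{0,s}=\epsilon^{\chi(s)}\ket{0,s},\qquad
WK_1W\ket{0,s}=\sqrt{1-\epsilon^2}\,\chi(s)\ket{0,J(s)} .
\end{equation}
The second identity uses the fact that $W$ fixes $\ket{0,J(s)}$. These Kraus operators give Eq.~(\ref{jump}).

Write $\hat X[\rho]=X\rho X^\dagger$, and let $F$ be the permutation that performs the conditional flip and then the conditional increment of $\varphi$. Items 2 and 3 of the time step form one gate $G=\hat F\hat W\K\hat W$. It acts on eight qubits: the damped qubit, $f$, $h$, the two qubits of $\varphi$, the two of clock site $\ell$, and the first belt qubit.

List the gates as $\hat\pi_1,\dots,\hat\pi_{\ell-1},G$, followed by the SWAP gates along the belt. Only consecutive members of this list share a qubit, so by (i) we may arrange them in two layers, starting with the layer that contains $G$. Let $U_1$ be the product of the other gates in that layer and $U_2$ the product of the gates in the second layer. Conjugating the reordered step $\hat U_2\hat U_1G$ by $\hat W$ gives
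\begin{equation}
\rho\mapsto U\K[\rho]U^\dagger,\qquad U=W\,U_2\,U_1\,F\,W ,
\end{equation}
where $U$ does not depend on $\epsilon$.

Place the damped qubit on site 1, followed by $f$, $h$ and $\varphi$. Continue with clock site $\ell$, the first belt qubit, clock site $\ell-1$, the second belt qubit, and so on, and finish with the rest of the belt. Every gate in $U$ now acts within at most eight consecutive sites, and each such window meets a bounded number of others. The gates come from a finite list that does not depend on $N$. Each is an exact finite product of CNOT and one-qubit gates~\cite{Barenco}, and inserting SWAP gates makes the CNOT gates act on neighbors within the window. Hence $U$ is a nearest-neighbor brickwork circuit whose depth is bounded independently of $N$.

Finally, a CNOT gate is an exact finite product of one-qubit gates and copies of any fixed entangling two-qubit gate~\cite{Bremner}. The circuit $U$ can therefore be built, still at constant depth, from one-qubit rotations and any one entangling XXZ gate of Ref.~\cite{PS}.

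\end{document}
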